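# A single static network reaches the limits of speed and precision in tailored stimulus coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ensembles of near-critical networks with adaptive synapses can be tailored to broad distributions of stimulus intensities. We show that their response time grows exponentially with the dynamic range in decibels, and that ensembles of large networks keep a vanishing fraction of the information in weak input. For static networks in which one spike triggers at most $g$ others on average, we derive a limit on speed. For large populations with weak synapses and arbitrary connectivity, we also derive a limit on precision. A single layered network attains both limits asymptotically. Its rate follows the cumulative stimulus distribution, its response time is linear in the dynamic range, and it keeps a constant fraction of the input information throughout the tailored interval.

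---

Animals must judge the intensity of sounds, odors and light over many decades, often within a fraction of a second. A neural code for intensity therefore has three tasks. It must spread the relevant intensities over the available firing rates [1], respond quickly, and add little noise to that already present in the input.

Most network theories address the first task through criticality, where the dynamic range of a recurrent excitable network peaks [2]. Larger ranges have been found in excitable lattices [3], dendritic trees [4], stacked critical layers [5], mixtures of critical and subcritical units [6], and hierarchical modular networks [7]. Zierenberg et al. [8] went further and made the response adjustable. They compensated coalescence, the activation of one neuron by several sources at once, with weights that depend on the momentary activity of the whole network. An ensemble of such networks, at different distances from criticality, can cover any range.

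Operating near criticality, however, makes the other two tasks harder. Critical slowing down can lower the rate of information transmission [9], and Azizpour et al. [10] recently showed that finite integration times move the best tuning of a recurrent network away from the critical point. This leaves open how fast and how precise a tailored code can be once the architecture is free to vary.

In this letter, we answer this question for branching networks. First, we bound the speed and precision of the ensembles of Ref. [8]. Second, we derive limits for static networks of arbitrary connectivity. Third, we construct one static network that can be tailored to a broad stimulus distribution and attains these limits. Compared with ensembles of large networks, it improves both response time and retained information by factors exponential in the dynamic range. All results are analytical.

We use the branching network of Ref. [8], but allow general weights. Each of $N$ binary neurons receives Poisson input with mean $x=h\Delta t$ per time step, which activates it with probability $\lambda=1-e^{-x}$. An active neuron $j$ activates neuron $i$ in the next step with probability $w_{ij}$. All these events are independent, and a neuron that receives none is silent. The network has *gain at most $g$* if $\sum_i w_{ij}\le g$ for every $j$. The output is the number $A_t$ of active neurons, with stationary rate $a(x)=\langle A_t\rangle/N$. As usual, the dynamic range is $\Delta=10\log_{10}(x_{0.9}/x_{0.1})$, where $x_{0.1}$ and $x_{0.9}$ evoke 10% and 90% of the response span.

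To measure precision, we compare the output with an observer who counts every input spike. With $\chi=da/dx$, we define the *efficiency*

$$\eta=\frac{x\chi^2}{v},\qquad v=\lim_{T\to\infty}\frac{1}{NT}\operatorname{Var}\sum_{t=1}^{T}A_t .\tag{1}$$

If $\ln x$ is inferred from the rate averaged over a long time $T$, the error has variance $1/(\eta NTx)$. The counting observer reaches the Cramér–Rao limit $1/(NTx)$. Thus $\eta\le1$ is the fraction of the input's Fisher information that survives in the rate. Additional readout noise is magnified by $1/s$, where $s=x\chi$ is the slope of the response against $\ln x$. A good code needs both $\eta$ and $s$ to be large. Uncoupled neurons, for instance, have $\eta\approx1$ at weak input, but only $s\approx x$.

The gain sets a limit on speed. A union bound gives $\langle A_{t+1}\rangle\le Nx+g\langle A_t\rangle$, while the input alone guarantees $x_{0.9}\le\ln10$. For a network that starts from rest, the rate and dynamic range after $t$ steps therefore obey

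$$a(t)\le x\sum_{k=0}^{t-1}g^k,\qquad \Delta(t)\le10\log_{10}\Big(10\ln 10\sum_{k=0}^{t-1}g^k\Big).\tag{2}$$

Coalescence-compensating networks satisfy the same inequalities with $g=1$. However an ensemble of them is tailored, a range of 60 dB takes more than $4\times10^4$ steps to develop.

These ensembles also pay for sensitivity with information. If every member has at least $M$ neurons, the pooled rate satisfies (Supplemental Material S1)

$$\eta\le\frac{x}{\lambda}\left(\frac{x}{s}+\frac1M\right).\tag{3}$$

This holds at finite size, for any number of members and any subcritical tunings. For large members, keeping a fixed slope at weak input forces the efficiency to vanish in proportion to $x$.

Static networks obey a different limit, which depends on the gain. Consider any number of large populations, coupled in any recurrent pattern by weights of order $1/N$. We call this a *population network*; the fully connected branching network is the case of one population. For $g\ge1$ and $N\to\infty$, every population network with gain at most $g$ satisfies (Supplemental Material S2)

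$$\eta\le1-\frac1g+2\zeta,\qquad \zeta=\frac{\sqrt{ax}}{s}.\tag{4}$$

The term $\zeta$ is small whenever the network amplifies strongly. For example, $\zeta=\chi^{-1/2}$ for a linear response. Hence no wiring with $g\le1$ combines strong amplification with finite efficiency.

The limit tightens when a large part of the response is devoted to weak stimuli. For $g>1$, let $a_*$ be the positive solution of $a_*=1-e^{-ga_*}$. *Take any sequence of population networks with gain at most $g$, and intensities $x\le x_1\to0$, such that $a(x_1)\to\alpha>0$ and $\zeta(x)\to0$. Then*

$$\limsup\eta(x)\le\eta_*=\Big(1-\frac1g\Big)\Big(1-\frac{\alpha}{a_*}\Big).\tag{5}$$

The first factor is the cost of stochastic synapses. The second arises because neurons that carry the amplified response cannot also register their own weak input.

A feedforward cascade attains this limit while matching the stimulus statistics. Fix $g>1$ and $0<\alpha<a_*$. Write the intensity as $x=g^{-Ku}$, and let $u\in[0,1]$ have any continuous, positive density $p$. The integer $K$ sets the width of the stimulus distribution. We divide the neurons into layers $0,\dots,K$ of sizes (rounded to integers)

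$$N_0=N\Big(1-\frac{\alpha}{a_*}\Big),\qquad N_k=N\frac{\alpha}{a_*}\int_{(k-1)/K}^{k/K}p(u)\,du .\tag{6}$$

Every neuron of layer $k-1$ connects to every neuron of layer $k$ with the fixed weight $g/N_k$. There are no other synapses, so the gain is $g$. All neurons receive the same input, and all are counted in the output.

Our main result describes this network at finite size (Supplemental Material S3). *From any initial state, the cascade is exactly stationary after $K+1$ steps. As $K\to\infty$, uniformly for $N\ge K^3g^K$ and $g^{-K}\le x\le K^{-3}$,*

$$a(x)=\alpha\int_u^1p(u')\,du'+o(1),\tag{7}$$

$$\eta(x)\ge\eta_*-o(1),\qquad s(x)\ge c/K,\tag{8}$$

*with a constant $c>0$. Moreover, $\operatorname{Var}\sum_{t=1}^TA_t\le NTv$ for every $T\ge1$.*

The integral in Eq. (7) is the probability that a stimulus is weaker than $x$. The cascade thus performs the histogram equalization prescribed by efficient coding [1], and a uniform $p$ gives the Weber–Fechner law. By Eq. (2), any network with gain at most $g$ and the same limiting response needs $(1-o(1))K$ steps. By Eq. (5), no population network with this gain and response, and with $\zeta\to0$, is asymptotically more efficient. The same network is therefore optimal in speed and in precision.

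The cascade works because it uses coalescence instead of compensating it. A volley of input spikes grows by a factor $g$ per layer until coalescence holds the rate at $a_*$. A stronger stimulus saturates the volley earlier, so the total activity reports the position of the saturation front. This position is decided in the first few layers, where spike counts are smallest and relative fluctuations largest. Their contributions add up to $1+g^{-1}+g^{-2}+\dots=g/(g-1)$ times the noise of the input to layer 0.

Several ingredients of this mechanism are known from other settings. The factor $g/(g-1)$ is the excess noise of a linear photomultiplier with Poisson stages [11]. Summing successively saturating stages is the principle of electronic logarithmic amplifiers [12]. Feedforward amplification is also known to outperform normal recurrent connectivity in linear memory networks [13]. What we add is that this noise factor bounds recurrent, saturating population networks, and that a tailored spiking network attains the bound across its whole interval.

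The improvement over tailored ensembles grows without bound as the range widens. For $0.1<\alpha<0.9$, Eq. (7) gives $\Delta=(u_0+o(1))\,10K\log_{10}g$, where $\alpha\int_{u_0}^1p=0.1$. The response time is thus linear in $\Delta$, whereas an ensemble needs a time of order $10^{\Delta/10}$. For example, $g=4$, $\alpha=0.49$ and uniform $p$ give asymptotically 4.8 dB per time step, with $\eta_*\approx0.375$. An ensemble with slope $s=0.05$ at $x=10^{-6}$ has an efficiency of at most about $2\times10^{-5}+1/M$.

The gain in efficiency also extends the range that can be resolved with given resources. At a fixed relative error and up to logarithmic factors, ensembles of large networks need $NT\gtrsim x^{-2}$, while the cascade needs only $NT\sim x^{-1}$. This doubles the resolvable range in decibels. No system can improve on the second scaling, because it must receive at least one input spike.

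These properties may be useful in the input stage of spiking hardware or reservoir computers. The design requires neither a global activity signal nor tuning to a critical point, since any fixed $g>1$ works. The stimulus distribution enters only through the layer sizes and the corresponding normalization of the weights.

Our results suggest that wide-range coding depends on local amplification more than on criticality, although they have limits. The neurons are excitatory and have no refractory period. Equations (4) and (5) do not cover reliable synapses or very small modules, which the term $1/M$ in Eq. (3) also exempts. Equations (7) and (8) are asymptotic, and we have not quantified the corrections for shallow cascades. Within this scope, the theory makes a testable prediction: multiplying a weak stimulus by a fixed factor should shift the front of saturated activity by a fixed number of stages toward the sensors.

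---

# Supplemental Material

## S1. Compensating coalescence trades information for sensitivity

A coalescence-compensating network of $M$ neurons uses the weights $w(A)=1-(1-mA/M)^{1/A}$ [8]. We take $m<1$. The weights are then well defined, and we omit the cutoff at $A=M$ that Ref. [8] introduces near $m=1$.

Given $A_t$, the next activity is binomial with $M$ trials and success probability

$$P_t=\lambda+rA_t/M,\qquad r=m(1-\lambda).$$

Hence $\langle A_{t+1}\rangle\le Mx+\langle A_t\rangle$, which gives Eq. (2) with $g=1$. With $G=1/(1-r)$, the stationary rate is $a=\lambda G$, and differentiation gives $\chi=(1-a)G$.

The fluctuations follow exactly from the linearity of $P_t$. We have $A_{t+1}-Ma=r(A_t-Ma)+\xi_{t+1}$, where the $\xi_t$ are martingale differences. Their variance $D$ satisfies

$$D=M\langle P_t(1-P_t)\rangle=Ma(1-a)-\frac{r^2}{M}\operatorname{Var}A,\qquad \operatorname{Var}A=\frac{D}{1-r^2}.$$

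Since $v=DG^2/M$ and $r^2/(1-r^2)\le G$,

$$v=\frac{a(1-a)G^2}{1+r^2/[M(1-r^2)]}\ge\lambda(1-a)G\,\Phi(G),\qquad \Phi(G)=\frac{G^2}{1+G/M}.\tag{S1}$$

The function $\Phi$ is increasing and convex, and it increases with $M$.

Now let independent members $k$ hold fractions $\pi_k$ of the neurons, and let $M$ be the smallest member size. Both $\chi$ and $v$ are $\pi$-weighted averages over the members. The numbers $\mu_k=\pi_k(1-a_k)G_k/\chi$ therefore sum to one. The Cauchy–Schwarz inequality gives $\chi^2\le\sum_k\pi_k(1-a_k)G_k^2$, that is, $\sum_k\mu_kG_k\ge\chi$. By Jensen's inequality,

$$v\ge\lambda\chi\sum_k\mu_k\Phi(G_k)\ge\lambda\chi\,\Phi(\chi).$$

Thus $\eta\le(x/\lambda)(1/\chi+1/M)$, which is Eq. (3).

## S2. The gain bounds the efficiency of every population network

Let population $k$ hold a fraction $\pi_k$ of the neurons, and let synapses from $l$ to $k$ have weight $W_{kl}/N$. The gain condition reads $\sum_k\pi_kW_{kl}\le g$. We take $N\to\infty$ at a fixed number of populations, before $T\to\infty$.

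Given the present state, the next activities of the populations are independent binomial variables. The rates therefore follow a deterministic map with fixed point

$$a_k=1-e^{-y_k},\qquad y_k=x+\sum_lW_{kl}\pi_la_l .\tag{S2}$$

By the binomial central limit theorem, fluctuations obey the linearized map, driven by independent noises of variance $a_k(1-a_k)/(N\pi_k)$.

For $x>0$, the map is increasing, concave and positive at the origin, so its fixed point is unique. Iterating from zero shows that each $a_k$ is a concave, increasing function of $x$. The fixed point is stable: the nonnegative Jacobian $J_{kl}=(1-a_k)W_{kl}\pi_l$ satisfies $\sum_lJ_{kl}a_l=e^{-y_k}(y_k-x)<a_k$, so its spectral radius is below one.

Let $\psi_l$ be the total number of spikes caused by one additional spike in population $l$, including that spike. With $b_k=(1-a_k)\psi_k$, summing the linearized dynamics over time gives

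$$\psi_l=1+\sum_k\pi_kW_{kl}b_k,\qquad \chi=\sum_k\pi_kb_k,\tag{S3}$$

$$v=\sum_k\pi_ka_k(1-a_k)\psi_k^2=\sum_k\pi_kb_k^2\,(e^{y_k}-1).\tag{S4}$$

To prove Eq. (4), we separate $v$ into input noise and synaptic noise. Set $B=\sum_k\pi_kb_k^2$, so that $B\ge\chi^2$. We insert $e^{y}-1\ge y$ into Eq. (S4), and then apply the Cauchy–Schwarz inequality with the gain condition and Eq. (S3):

$$v\ge xB+\sum_l\pi_la_l\sum_k\pi_kW_{kl}b_k^2\ge xB+\frac1g\sum_l\pi_la_l(\psi_l-1)^2 .\tag{S5}$$

In the norm $\|f\|^2=\sum_l\pi_la_lf_l^2$, Eq. (S4) gives $\|\psi\|\ge\sqrt v$, and $\|1\|=\sqrt a$. Hence $\|\psi-1\|\ge\sqrt v-\sqrt a$, which implies $\|\psi-1\|^2\ge v-2\sqrt{av}$.

Equation (S5) also gives $v\ge x\chi^2$, so that $\sqrt{a/v}\le\zeta$. Dividing Eq. (S5) by $v$, we obtain

$$\eta\le\frac{xB}{v}\le1-\frac1g+\frac{2\zeta}{g}.\tag{S6}$$

This proves Eq. (4).

To prove Eq. (5), we single out the strongly driven populations,

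$$H=\{k:\ a_k(x)\ge x/\sqrt{x_1}\},\qquad \beta=\sum_{k\in H}\pi_k .$$

They contribute little to the signal. By Cauchy–Schwarz and Eq. (S4),

$$\Big(\sum_{k\in H}\pi_kb_k\Big)^2\le v\sum_{k\in H}\pi_k\frac{1-a_k}{a_k}\le\frac{v\sqrt{x_1}}{x}.$$

The other populations contribute at most $\sqrt{(1-\beta)B}$ to $\chi$. Therefore

$$\sqrt\eta\le\sqrt{(1-\beta)\,xB/v}+x_1^{1/4}.\tag{S7}$$

It remains to bound $\beta$ from below. For $k\notin H$, concavity gives $a_k(x_1)\le(x_1/x)\,a_k(x)<\sqrt{x_1}$. Hence $\alpha_H=\sum_{k\in H}\pi_ka_k(x_1)$ tends to $\alpha$. Put $q=\alpha_H/\beta$. Jensen's inequality and the gain condition, both at intensity $x_1$, give

$$-\beta\ln(1-q)\le\sum_{k\in H}\pi_ky_k(x_1)\le x_1+g\,a(x_1).$$

Dividing by $\alpha_H$ shows that $\limsup[-\ln(1-q)/q]\le g$. The function $-\ln(1-q)/q$ is increasing and equals $g$ at $q=a_*$. Thus $\limsup q\le a_*$, and $\liminf\beta\ge\alpha/a_*$. Inserting this and Eq. (S6) into Eq. (S7) proves Eq. (5).

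## S3. A tailored cascade attains the limits at finite network size

Below, $c$ and $C$ denote positive constants that depend only on $g$, $\alpha$ and $p$, and $f\asymp f'$ means $cf'\le f\le Cf'$. We take $K$ large. All estimates are uniform for $N\ge K^3g^K$ and $g^{-K}\le x\le K^{-3}$. In this range,

$$Nx\ge K^3,\qquad K^3x\le1 .$$

Because $p$ is continuous and positive, $N_k\asymp N/K$ for $k\ge1$, and $N_{k-1}/N_k\to1$ uniformly for $k\ge2$.

**The activity decomposes into independent volleys.** Let $Z_k$ be the activity of layer $k$ at time $t+k$. Then $Z_0$ is binomial with mean $N_0\lambda$. Given $Z_{k-1}$, the variable $Z_k$ is binomial with $N_k$ trials and mean $F_k(Z_{k-1})$, where

$$F_k(z)=N_k\big(1-e^{-x-\gamma_kz/N_k}\big),\qquad \gamma_k=-N_k\ln(1-g/N_k).$$

Note that $g\le\gamma_k\le g+CK/N$.

Volleys with different $t$ involve disjoint random events and are independent. After $K+1$ steps, every layer is occupied by a volley that started after time zero, so the state is stationary. With $S=\sum_kZ_k$, we have

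$$a=\langle S\rangle/N,\qquad v=\operatorname{Var}S/N .$$

For $l>k$, the conditional mean $\langle Z_l|Z_k\rangle$ increases with $Z_k$, so all covariances within a volley are nonnegative. Each pair of layers occurs at most $T$ times in a window of length $T$. This proves $\operatorname{Var}\sum_{t=1}^TA_t\le NTv$.

**The deterministic volley has a sharp front.** Define $z_0=N_0\lambda$ and $z_k=F_k(z_{k-1})$. For $k\ge1$, write

$$a_k=z_k/N_k=1-e^{-y_k},\qquad y_k=x+\gamma_kz_{k-1}/N_k .$$

Then $y_1\asymp Kx\to0$. For $k\ge2$, we have $y_k=x+g_ka_{k-1}$, with $g_k\to g$ uniformly. In particular, all $y_k$ are bounded, so $y_k\asymp a_k$.

Fix $1<g'<g$. There is a constant $\theta>0$ such that $a_k\ge g'\min(a_{k-1},\theta)$ for all $k\ge2$. Let $k_*$ be the first layer with $a_k>\theta$, setting $k_*=K$ if there is none. The rates grow geometrically up to $k_*$, so $\sum_{k\le k_*}y_k\le C$.

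From $ye^{-y/2}\le1-e^{-y}\le y$, we get

$$g\,z_{k-1}e^{-y_k/2}\le z_k\le N_kx+\gamma_kz_{k-1}.$$

Iterating both inequalities yields

$$z_k\asymp g^kNx\qquad(k\le k_*).\tag{S8}$$

If $k_*=K$, this would give $z_K\ge cN>N_K$, which is impossible. The threshold is therefore crossed, and $z_k\asymp N/K$ for all $k\ge k_*$. Comparison with Eq. (S8) locates the front:

$$k_*=\log_g\frac1{Kx}+O(1)=Ku+O(\ln K).$$

The layers before the front contain $O(N/K)$ spikes in total. Behind the front, the layer maps converge uniformly to $a\mapsto1-e^{-ga}$, whose iterates converge to $a_*$ uniformly on $[\theta,1]$. For any tolerance, all but a bounded number of these layers thus have rates within that tolerance of $a_*$. Together with Eq. (6), this gives

$$\frac1N\sum_kz_k=\alpha\int_u^1p(u')\,du'+o(1).\tag{S9}$$

**The first layers dominate the noise.** A small relative change of $z_{k-1}$ is passed to $z_k$ with the factor

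$$e_k=\frac{z_{k-1}F_k'(z_{k-1})}{z_k}=\frac{y_k-x}{e^{y_k}-1}.$$

The derivative of the total activity with respect to $\ln z_k$ is then

$$\sigma_k=\sum_{j\ge k}z_j\prod_{k<i\le j}e_i .$$

We first bound $\sigma_k$ from above. We have $e_i\le e^{-y_i/2}\le1-a_i/2$, and by telescoping,

$$\sum_{j>k}a_j\prod_{k<i<j}(1-a_i/2)\le2 .$$

Hence $\sigma_k\le CN/K$ for every $k$.

For a lower bound, we use $e_i\ge(1-x/y_i)e^{-y_i}$. Equation (S8) gives $x/y_i\le Cg^{-i}/K$ for $i\le k_*$. Thus $\prod_{i\le k_*}e_i\ge c$, and

$$\sigma_0\asymp N/K .\tag{S10}$$

For each fixed $k\ge1$, both $y_k$ and $x/y_k$ tend to zero. It follows that $e_k\to1$ and $z_k/z_0\to g^k$. The recursion $\sigma_{k-1}=z_{k-1}+e_k\sigma_k$, in which $z_{k-1}/\sigma_0=O(Kx)$, then gives $\sigma_k/\sigma_0\to1$.

Now consider the sum $\sum_k(\sigma_k/\sigma_0)^2z_0/z_k$. Its terms are at most $Cg^{-k}$ up to the front, and those behind the front add up to $O(K^2x)\to0$. Dominated convergence yields

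$$\sum_k\frac{\sigma_k^2}{z_k}=\frac{\sigma_0^2}{z_0}\Big(\frac{g}{g-1}+o(1)\Big).\tag{S11}$$

**Nonlinear fluctuations are negligible.** Define the relative deviations $\rho_k=Z_k/z_k-1$ and the martingale differences

$$\xi_0=\rho_0,\qquad \xi_k=\frac{Z_k-F_k(Z_{k-1})}{z_k}.$$

Each $F_k$ is increasing and concave, with $F_k(0)\ge0$. This has two consequences. Jensen's inequality gives $\langle Z_k\rangle\le z_k$ by induction. In addition, $|F_k(Z_{k-1})/z_k-1|\le|\rho_{k-1}|$, so that $|\rho_k|\le\sum_{j\le k}|\xi_j|$.

We write $\|\cdot\|_n$ for the $L^n$ norm. A binomial variable with mean $\mu$ has variance at most $\mu$, so $\|\xi_k\|_2^2\le1/z_k$. Therefore

$$\|\rho_k\|_2\le\sum_jz_j^{-1/2}\le\frac{C}{\sqrt{Nx}}+CK\sqrt{\frac KN}\le\frac{C}{\sqrt{Nx}} .$$

The fourth central moment of such a variable is at most $\mu+3\mu^2$. Since $F_k(Z_{k-1})\le z_k(1+|\rho_{k-1}|)$, this gives $\|\xi_k\|_4\le Cz_k^{-1/2}$. The same summation then shows that $\|\rho_k\|_4\le C/\sqrt{Nx}$.

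Taylor's theorem, with $|F_k''|\le\gamma_k^2/N_k$, gives

$$\rho_k=e_k\rho_{k-1}+\xi_k+R_k,\qquad |R_k|\le\frac{y_k^2}{2a_k}\rho_{k-1}^2\le C\rho_{k-1}^2 .$$

Solving this recursion and summing over the layers, we obtain

$$S=\sum_kz_k+\sum_k\sigma_k\xi_k+R,\qquad R=\sum_{k\ge1}\sigma_kR_k .\tag{S12}$$

The remainder satisfies

$$\|R\|_2\le\frac Cx\le\frac{CK}{\sqrt{Nx}}\,\frac{\sigma_0}{\sqrt{z_0}}=o\Big(\frac{\sigma_0}{\sqrt{z_0}}\Big).\tag{S13}$$

In particular, $|\langle R\rangle|/N\le C/(Nx)\to0$. Equations (S9) and (S12) thus prove Eq. (7).

**The efficiency reaches the bound.** The $\xi_k$ are mutually orthogonal, and $\langle\xi_0^2\rangle=(1-\lambda)/z_0$. Equations (S11)–(S13) give

$$\operatorname{Var}S\le\frac{\sigma_0^2}{z_0}\Big(\frac g{g-1}+o(1)\Big),\qquad \operatorname{Cov}(S,Z_0)=\sigma_0\,(1+o(1)).$$

Raising the input to layers $k\ge1$ can only increase $\langle S\rangle$. The derivative $N\chi$ is therefore at least the contribution of layer 0 alone. Differentiating the binomial law of $Z_0$ shows that this contribution is exactly $\operatorname{Cov}(S,Z_0)/\lambda$. Hence

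$$s=x\chi\ge\frac{\sigma_0}{N}\,(1-o(1))\ge\frac cK,$$

$$\eta=\frac{Ns^2}{x\operatorname{Var}S}\ge\frac{z_0}{Nx}\Big(1-\frac1g\Big)-o(1)=\eta_*-o(1).$$

This proves Eq. (8).

Finally, letting $N\to\infty$ at fixed $K$ turns the cascade into a population network, with $\psi_k=\sigma_k/z_k$. Equations (S3) and (S4) give $N\chi\ge\sigma_0(1-\lambda)/\lambda$ and $Nv\le\sum_k\sigma_k^2/z_k$, so Eq. (S11) yields the same lower bound on $\eta$. With $x_1=K^{-3}$, we have $a(x_1)\to\alpha$ and $\zeta^2\le CK^2x\to0$. The cascade thus meets the hypotheses of Eq. (5), and the constant $\eta_*$ cannot be improved.
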